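\documentclass[11pt]{amsart}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\config}{config}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\vs}{v_{\mathrm{sol}}}
\newcommand{\vg}{v_{\mathrm{gas}}}
\newcommand{\vc}{v_{\mathrm{cp}}}
\newcommand{\stir}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand*\strong[1]{\textbf{\textit{#1}}}

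\begin{document}
\title[Hard spheres, infinite bars, sharp thresholds]{Configuration spaces of hard spheres, infinite bars, and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much of the homology of the configuration space of $n$ points in $\R^d$ is carried by $n$ hard balls in a bounded container, when the volume and the degree are both proportional to $n$. We prove that this proportion has a thermodynamic limit, independent of the shape of the container, with a sharp phase transition. Below a critical density it tends to $1$, above that density it is exponentially small, and above a second critical density it is zero. In particular, almost all infinite bars of the persistent homology are born at the same density. We estimate both critical densities, and show that close-packed disks have a solid phase for all of their long bars.
\end{abstract}
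\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $d\ge2$ and $U\subset\R^d$. We write $\config(n,U)$ for the space of $n$ labeled, disjoint open balls of diameter $1$ in $U$. In terms of centers, it consists of the points $(x_1,\ldots,x_n)\in\R^{dn}$ such that $|x_a-x_b|\ge1$ for $a\ne b$ and the open ball of radius $\frac12$ about each $x_a$ lies in $U$. It is a subspace of the configuration space $\Conf(n)$ of $n$ distinct points in $\R^d$. Our aim is to compare the two spaces as $n$ and the volume of $U$ go to infinity together.

The homology of $\Conf(n)$ was computed by Arnol'd \cite{Arnold} and F.~Cohen \cite[Ch.~III]{CLM}. Much less is known for hard balls, although they are a basic model of matter; see Diaconis \cite{Diaconis}. Baryshnikov, Bubenik and Kahle \cite{BBK} found the exact size at which balls in a box stop behaving like points. This happens when a side of the box is shorter than $n$, so at density tending to zero. Alpert \cite{Alpert} asked when individual cohomology classes of $\Conf(n)$ vanish on hard disks, and gave bounds by spinning groups of disks in separate regions. Gromov \cite{Gromov} proposed the part of the topology that comes from $\Conf(n)$ as a parametric version of sphere packing. He asked for the asymptotics of the corresponding ranks, mainly for quotients by permutation groups.

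The most complete results concern simplified models. For disks in an infinite strip, Alpert, Kahle and MacPherson \cite{AKM} introduced homological solid, liquid and gas regimes. Alpert and Manin \cite{AM} then computed the homology of the strip and its persistence as the width grows. Hard squares in a rectangle are studied in \cite{ABKMS,AKM2}. Gonz\'alez, Kahle and Wawrykow \cite{GKW} recently showed that densely packed squares have the homology of points in a range of degrees. At positive density that range is $O(\sqrt n)$.

In this paper we treat round balls in a bounded container, in every dimension, at positive density, and in degrees proportional to $n$. We study the image of the homology of $\config(n,U)$ in that of $\Conf(n)$. No explicit description of this image can be expected: deciding whether it vanishes in degree $0$ is the sphere packing problem. Nevertheless, we show that its rank has a thermodynamic limit and a sharp phase transition.

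\subsection{Main results}
Homology is taken with coefficients in a fixed field, arbitrary except that the constants below may depend on it. The homology of $\Conf(n)$ lies in the degrees $j=(d-1)(n-m)$, $1\le m\le n$. Its dimension in that degree is the number $\stir nm$ of permutations of $n$ letters with $m$ cycles. Put
\[
e(n,m,U)=\operatorname{rank}\bigl(H_j(\config(n,U))\to H_j(\Conf(n))\bigr),\qquad
r(n,m,U)=e(n,m,U)\Big/\stir nm .
\]
In the language of persistent homology, the filtration $\config(n,[0,L]^d)$ has $\stir nm$ infinite bars in degree $j$, and $r(n,m,[0,L]^d)$ is the proportion of them born by time $L$.

A \strong{container} is a compact set $\Omega\subset\R^d$ with positive volume, boundary of measure zero, and connected complement. Every convex body is an example. A sequence of triples $(n,m,L)$ with $n\to\infty$ has \strong{type} $(\alpha,v)$ for $\Omega$ if
\[
\frac{n-m}{n}\to\alpha\in(0,1)\qquad\text{and}\qquad\frac{\vol(L\Omega)}{n}\to v\in(0,\infty).
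\]
Thus $\alpha$ is the degree as a fraction of the top degree, and $v$ is the volume per ball.

\begin{thmA}\label{thm:phases}
For each $\alpha\in(0,1)$ there are constants $0<\vs(\alpha)\le\vg(\alpha)<\infty$ and a convex function $I(\alpha,\cdot)$ on $(\vs(\alpha),\infty)$, positive below $\vg(\alpha)$ and zero above it, with the following property. For every container $\Omega$ and every sequence of type $(\alpha,v)$, the proportion $r=r(n,m,L\Omega)$ satisfies:
\begin{enumerate}[(i)]
\item \textup{(Gas.)} If $v>\vg(\alpha)$, then $r=1-\exp(-\Theta(n^{1/d}))$.
\item \textup{(Liquid.)} If $\vs(\alpha)<v<\vg(\alpha)$, then $r=\exp\bigl(-(I(\alpha,v)+o(1))n\bigr)$.
\item \textup{(Solid.)} If $v<\vs(\alpha)$, then $r=0$ for all large $n$.
\end{enumerate}
\end{thmA}

We borrow the names of the phases from \cite{AKM}, but here they refer to the image in $H_j(\Conf(n))$. By (i), the inclusion is never surjective on homology in this regime. A gas phase in the strict sense of \cite{AKM} therefore does not occur, and the one above is what replaces it. Neither the critical volumes nor $I$ depend on $\Omega$, so the theorem includes a Weyl law for parametric packings.

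In particular, almost all of the infinite bars are born at $L=(1+o(1))(\vg(\alpha)n)^{1/d}$. In fact they are born much closer together than that.

\begin{thmA}\label{thm:window}
Suppose that $(n-m)/n\to\alpha\in(0,1)$. For all large $n$ and every $L$,
\[
r\bigl(n,m,[0,L]^d\bigr)\ge\frac1n\quad\Longrightarrow\quad r\bigl(n,m,[0,L+(\log n)^3]^d\bigr)\ge1-\frac1n .
\]
\end{thmA}

Guth suggested that, in a fixed degree, all cohomology classes of $\Conf(n)$ vanish on hard disks at radii within a bounded factor of one another. Alpert \cite[\S3]{Alpert} showed that this is false. Our theorems say that in degrees proportional to $n$ it becomes true, with factor $1+o(1)$, once a vanishing proportion of the rank is disregarded.

Finally we locate the critical volumes. Let $\vc$ be the volume per ball in a densest packing of $\R^d$. Equivalently, $\vc$ is the infimum of $\vol(Q)/N$ over cubes $Q$ that hold $N$ balls.

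\begin{thmA}\label{thm:location}
Write $\kappa=1/(1-\alpha)$. The implied constants below depend only on $d$.
\begin{enumerate}[(a)]
\item As $\alpha\to0$, we have $\vc\le\vs(\alpha)\le\vg(\alpha)\le\vc+O(\alpha)$.
\item As $\alpha\to1$, we have $\vs(\alpha)\asymp\kappa^{d-1}$ and $\vg(\alpha)\asymp(\kappa\log\kappa)^{d-1}$.
\item If $d=2$, then $\vs(\alpha)>\vc$ for every $\alpha\in(0,1)$.
\end{enumerate}
\end{thmA}

By (b), all three phases occur when $\alpha$ is close to $1$, and then $I(\alpha,\cdot)$ fails to be analytic at $\vg(\alpha)$. We do not prove that the liquid phase is nonempty for every $\alpha$. Nor do we obtain a thermodynamic limit for the full Betti numbers, which also count finite bars.

\subsection{Proof ideas}
The homology of $\Conf(n)$ has a basis of monomials in the \emph{wheels} of \cite{AM}, indexed by permutations. A cycle of hard balls is some linear combination of these, about which we know almost nothing. We keep only its leading term, and say that a monomial \emph{fits} in $U$ if it arises in this way. Then $r$ is the probability that a random permutation with $m$ cycles fits.

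Fitting has two structural properties. First, monomials that fit in disjoint regions fit together in the union, because cycles can be placed side by side. This gives superadditivity, and hence a thermodynamic limit. Second, a monomial still fits after a wheel is deleted, because a cycle can be capped with a cocycle and the balls involved forgotten. So the number of wheels that must be deleted to make a monomial fit is a Lipschitz function of the wheels, and it is concentrated. If a monomial fits with probability $e^{-o(n)}$, then almost every monomial fits after $o(n)$ deletions. The deleted wheels can be put back using $o(n)$ extra volume.

Several ingredients come from elsewhere. Leading terms were used to prove concavity by Okounkov \cite{Okounkov}, and to study multiplicative filtrations by Boucksom and Chen \cite{BC}. Our ordering is of the kind used for shuffle structures in \cite{DK}. The superadditivity argument follows the classical one for entropy \cite{Ruelle}. We remove the dependence on shape by filling in the complement of the container, as in \cite{LMN}. The lower bounds in Theorem~\ref{thm:location}(b) are an instance of Gromov's homological localization \cite{Gromov}.

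\subsection{Additional results}
In the plane, the solid phase extends from infinite bars to all bars that are not very short. Here $\vc=\sqrt3/2$.

\begin{thmA}\label{thm:solid}
Let $d=2$ and $\alpha,\epsi\in(0,1)$. There is $v>\sqrt3/2$ such that the following holds for every container $\Omega$ and all large $n$. If $\vol(L\Omega)\le vn$, then the inclusion of $\config(n,L\Omega)$ into the configuration space of $n$ disks of diameter $1-\epsi$ in $L\Omega$ is zero on $H_j$ for all $j\ge\alpha n$.
\end{thmA}

\subsection*{Structure of the paper}
Section~\ref{sec:setup} introduces monomials and a model for random ones. Section~\ref{sec:fit} contains the topology, in the form of the properties of fitting. Section~\ref{sec:limit} constructs the thermodynamic limit, and Section~\ref{sec:conc} proves Theorems~\ref{thm:phases} and~\ref{thm:window}. Sections~\ref{sec:location} and~\ref{sec:solid} prove Theorems~\ref{thm:location} and~\ref{thm:solid}, and Section~\ref{sec:open} collects open questions.

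\section{Combinatorial and algebraic setup}\label{sec:setup}

We allow the labels to come from any finite totally ordered set $A$, and write $\config(A,U)$ and $\Conf(A)$. All cubes are closed and parallel to the axes.

\subsection{Wheels and monomials}
A \strong{wheel} of size $k$ is a list $(a_1,\ldots,a_k)$ of distinct labels with the largest first. A \strong{monomial} on $A$ is a set of wheels whose entries partition $A$. Reading wheels as cycles identifies monomials with permutations. So if $|A|=n$, there are $\stir nm$ monomials with $m$ wheels.

A wheel of size $k$ determines a family of configurations in a ball of diameter $k$, parametrized by $(\theta_2,\ldots,\theta_k)\in(S^{d-1})^{k-1}$. Set
\[
c_k=0,\qquad c_{i-1}=c_i-\tfrac12\theta_i,\qquad x_{a_i}=c_i+\tfrac{i-1}2\theta_i\quad(i\ge2),\qquad x_{a_1}=c_1 .
\]
By induction, the balls $a_1,\ldots,a_i$ are disjoint and lie in the ball of diameter $i$ about $c_i$. Placing the wheels of a monomial $F$ in disjoint cubes gives a class $z_F\in H_{(d-1)(n-m)}(\Conf(A))$.

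For $a\ne b$, let $\omega_{ab}\in H^{d-1}(\Conf(A))$ be the pullback of the generator of $H^{d-1}(S^{d-1})$ under the direction of $x_b-x_a$. Let $\omega_F$ be the product of the $\omega_{ab}$ over all pairs $a,b$ that are consecutive in a wheel of $F$. We use the same names for restrictions to subspaces. Signs will never matter. The next lemma is standard (see \cite{Sinha}), and we include its short proof.

\begin{lem}\label{lem:dual}
Up to signs, the classes $z_F$ and $\omega_F$ form dual bases of $H_*(\Conf(A))$ and $H^*(\Conf(A))$.
\end{lem}
\begin{proof}
The number of monomials in each degree is the Betti number, so it suffices to compute $\langle\omega_F,z_G\rangle$ when $F$ and $G$ both have $m$ wheels. On the product of spheres defining $z_G$, the class $\omega_{ab}$ vanishes if $a$ and $b$ are in different wheels. If $\{a,b\}=\{a_i,a_j\}$ in one wheel with $i<j$, then it is $\pm$ the class of the factor $\theta_j$, since $(x_{a_j}-x_{a_i})\cdot\theta_j>0$. So the pairing vanishes unless $F$ and $G$ give the same partition of $A$.

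We may therefore suppose that $G=\{(a_1,\ldots,a_k)\}$ and $F=\{(b_1,\ldots,b_k)\}$, with $b_1=a_1$ and $k\ge2$. The pairing is $\pm1$ if each $\theta_j$ occurs once, and $0$ otherwise. For $\theta_k$ to occur once, $a_k$ must be at an end of the list $(b_i)$, so $b_k=a_k$. Removing it and repeating, we see that the condition holds exactly when $F=G$.
\end{proof}

\subsection{Random monomials}\label{S:random}
We use the classical description of cycle lengths as conditioned independent variables \cite{Kolchin}. For $q\in(0,1)$, put
\[
\lambda=-\log(1-q),\qquad p_k=\frac{q^k}{k\lambda}\quad(k\ge1).
\]
This distribution has mean $q/((1-q)\lambda)$, which increases from $1$ to $\infty$. Given $0<m<n$, we choose $q$ so that the mean is $n/m$. If $(n-m)/n\to\alpha\in(0,1)$, then $q$ converges to the value $q(\alpha)$ with mean $1/(1-\alpha)$.

Take $m$ independent lists. The $i$th has length $k_i$ with distribution $(p_k)$, and its entries are independent and uniform in $[0,1]$. Order all the entries by value, breaking ties by list and then by position. Rotate each list so that its largest entry is first. The result is a random monomial with $S=k_1+\cdots+k_m$ labels, and $\PP$ refers to this model.

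A given monomial on $\{1,\ldots,n\}$ arises in $m!\prod k_i$ ways, each with probability $\prod p_{k_i}/n!$. The total, $m!\,q^n\lambda^{-m}/n!$, is the same for all monomials. Hence the random monomial conditioned on $S=n$ is uniform, and
\begin{equation}\label{eq:stirling}
\frac{m!}{n!}\stir nm=q^{-n}\lambda^m\,\PP(S=n).
\end{equation}
By the local central limit theorem \cite[Ch.~VII]{Petrov}, a sum of $m$ of the $k_i$ takes any given integer value within $O(\sqrt m)$ of its mean with probability $\asymp m^{-1/2}$. This is uniform for $q$ in compact subsets of $(0,1)$, since the third moments are bounded and $p_1,p_2$ are bounded below. In particular, every event $\mathcal E$ satisfies
\begin{equation}\label{eq:cond}
\PP(\mathcal E\mid S=n)=O(\sqrt n)\,\PP(\mathcal E).
\end{equation}

We record two consequences. The union bound gives $\max k_i\le C\log n$ outside an event of probability $n^{-2}$, for some $C=C(\alpha)$. Chebyshev's inequality bounds the probability that $\frac1m\sum g(k_i)$ is far from its mean by $O(1/n)$, for any $g$ of polynomial growth. By \eqref{eq:cond}, both the bound on $\max k_i$ and this law of large numbers hold with probability $1-o(1)$ for a uniform monomial.

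\subsection{Packing cubes}
\begin{lem}\label{lem:pack}
Let $W$ be a nonempty bounded open set and $\epsi>0$. There is $c>0$ such that, for every $L$, any finite family of cubes with sides at most $cL$ and total volume at most $(1-\epsi)\vol(LW)$ can be translated into $LW$ with disjoint interiors.
\end{lem}
\begin{proof}
We may take $L=1$. Fix a small $\eta>0$. Choose $N$ cubes of equal side $b$ in $W$, with disjoint interiors and total volume at least $(1-\eta)\vol W$. Round the side of each given cube up to an integer power of $1+\eta$. Arrange the cubes of each side $a$ in layers $[0,b]^{d-1}\times[0,a]$, with $\lfloor b/a\rfloor^{d-1}$ cubes in every layer except possibly one.

The exceptional layers have total thickness $O(c/\eta)$, and the others waste a proportion $O(c/b)$ of their volume. Choosing first $\eta$ and then $c$ small, we make the total thickness at most $(1-\epsi/2)Nb$. Now stack the layers greedily in the $N$ cubes. This loses thickness at most $2c$ in each, so all layers are placed when $c$ is small.
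\end{proof}

\section{Leading monomials of hard-sphere cycles}\label{sec:fit}

Order wheels lexicographically. For monomials $F\ne G$ on $A$, write $F\prec G$ if the greatest wheel of the symmetric difference belongs to $G$. This is a total order, it depends only on the relative order of the labels, and
\begin{equation}\label{eq:order}
F\prec G\iff F\cup K\prec G\cup K
\end{equation}
for any monomial $K$ on labels outside $A$.

\begin{defn}
Let $z\in H_j(\config(A,U))$ have nonzero image in $H_j(\Conf(A))$. Its \strong{leading monomial} is the greatest $F$ with $\langle\omega_F,z\rangle\ne0$. A monomial \strong{fits} in $U$ if it is the leading monomial of some such $z$. The empty monomial fits everywhere.
\end{defn}

By Lemma~\ref{lem:dual} and Gaussian elimination, $e(n,m,U)$ is the number of monomials on $\{1,\ldots,n\}$ with $m$ wheels that fit in $U$. Hence
\begin{equation}\label{eq:prob}
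r(n,m,U)=\PP(F\text{ fits in }U\mid S=n).
\end{equation}
Fitting is preserved by order-preserving relabeling, and by translating or enlarging $U$.

\begin{prop}\label{prop:fit}
\leavevmode
\begin{enumerate}[(a)]
\item A wheel of size $k$ fits in a cube of side $k$. A monomial consisting of $N$ wheels of size $1$ fits in any set that holds $N$ balls.
\item If $F$ fits in $U$ and $F'\subset F$, then $F'$ fits in $U$.
\item Let $U_0$ be a container or empty, and let $U_1,\ldots,U_h$ be cubes in its complement with disjoint interiors. Let $A=A_0\sqcup\cdots\sqcup A_h$, and let $F_i$ be a monomial on $A_i$ that fits in $U_i$. Then $\bigcup F_i$ fits in $\bigcup U_i$.
\end{enumerate}
\end{prop}
\begin{proof}
For (a), use the family defining the wheel together with Lemma~\ref{lem:dual}, or the class of a point.

For (b), write $F=F'\sqcup K$, where $F'$ is a monomial on $A'\subset A$, and let $z$ have leading monomial $F$. Forgetting balls gives a map $\pi\colon\config(A,U)\to\config(A',U)$. Put $z'=\pi_*(z\cap\omega_K)$. For every monomial $G$ on $A'$,
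\[
\langle\omega_G,z'\rangle=\pm\langle\omega_G\,\omega_K,z\rangle=\pm\langle\omega_{G\cup K},z\rangle .
\]
This is nonzero for $G=F'$, and by \eqref{eq:order} it is zero for $G\succ F'$. So $F'$ is the leading monomial of $z'$.

For (c), choose $z_i$ with leading monomial $F_i$. Let $z$ be the image of their cross product under
\[
\prod_i\config(A_i,U_i)\to\config\Bigl(A,\bigcup U_i\Bigr).
\]
We claim that $\omega_{ab}$ vanishes on the product when $a$ and $b$ lie in different sets $A_i$. If both balls are in cubes, a hyperplane separates their centers, so the direction map is not surjective. Otherwise the direction map factors through $U_0\times U_i$. We contract $U_i$ to a point and move that point far away in the connected complement of $U_0$, which gives a null-homotopy.

It follows that $\langle\omega_G,z\rangle=0$ unless $G$ is a union of monomials $G_i$ on $A_i$, in which case it equals $\pm\prod\langle\omega_{G_i},z_i\rangle$. This product is nonzero when $G_i=F_i$ for all $i$. Whenever it is nonzero we have $G_i\preceq F_i$ for all $i$, so $G\preceq\bigcup F_i$ by \eqref{eq:order}.
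\end{proof}

Our obstruction to fitting is a Lusternik--Schnirelmann argument. The case of straight lines appears in \cite{Alpert}.

\begin{lem}\label{lem:leaves}
Let $\Phi$ be a homeomorphism of $\R^d$ isotopic to the identity. If $F$ fits in $U$, then there is a configuration in $U$ such that, for each wheel of $F$, the points $\Phi(x_a)$ with $a$ in that wheel lie on one vertical line.
\end{lem}
\begin{proof}
By the isotopy, $\omega_{ab}$ is also pulled back by the direction of $\Phi(x_b)-\Phi(x_a)$. It therefore vanishes on the open set $O_{ab}\subset\config(A,U)$ where that direction is not straight up. If the sets $O_{ab}$ for consecutive pairs of $F$ covered $\config(A,U)$, the cup product $\omega_F$ would vanish there, and $F$ would not fit. Any configuration outside their union is as required.
\end{proof}

\section{The thermodynamic limit}\label{sec:limit}

The quantity that behaves like a partition function is
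\[
Z(n,m,U)=\frac{m!}{n!}\,e(n,m,U).
\]
By \eqref{eq:stirling}, $Z\le\sum\prod k_i^{-1}\le2^n$, where the sum is over compositions $n=k_1+\cdots+k_m$. Also, $Z(k,1,Q)=1/k$ for a cube $Q$ of side $k$.

\begin{lem}\label{lem:super}
For sets $U_i$ as in Proposition~\ref{prop:fit}(c),
\[
Z\Bigl(\sum n_i,\sum m_i,\bigcup U_i\Bigr)\ge\prod Z(n_i,m_i,U_i).
\]
\end{lem}
\begin{proof}
Put $n=\sum n_i$ and $m=\sum m_i$. There are $\frac{n!}{\prod n_i!}\prod e(n_i,m_i,U_i)$ ways to distribute the labels among the $U_i$ and choose a fitting monomial in each. Every choice gives a monomial that fits in the union. The choice is determined by that monomial and the distribution of its wheels, so each monomial arises at most $m!/\prod m_i!$ times.
\end{proof}

For $\alpha\in(0,1)$ and $v>0$, define the \strong{entropy}
\[
s(\alpha,v)=\inf_{\delta>0}\ \sup\Bigl\{\tfrac1n\log Z(n,m,Q):\ Q\text{ a cube},\ \bigl|\tfrac{n-m}n-\alpha\bigr|\le\delta,\ \vol Q\le(v+\delta)n\Bigr\}.
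\]
It takes values in $[-\infty,\log2]$, and it is nondecreasing and right-continuous in $v$. For a cube $Q$ and a sequence of type $(\alpha,v)$, the definition gives
\begin{equation}\label{eq:upper}
\limsup\tfrac1n\log Z(n,m,LQ)\le s(\alpha,v).
\end{equation}
Set $\vs(\alpha)=\inf\{v:s(\alpha,v)>-\infty\}$. Then
\begin{equation}\label{eq:vs}
\vc\le\vs(\alpha)\le\Bigl(\frac1{1-\alpha}+1\Bigr)^{d-1}.
\end{equation}
The first inequality holds because $Z=0$ when the configuration space is empty. For the second, let $K$ be the least integer greater than $1/(1-\alpha)$. Write $n$ as a sum of $m$ integers $k_i\in[1,K]$. Cubes of sides $k_i$ have total volume at most $K^{d-1}n$. So Lemmas~\ref{lem:pack} and~\ref{lem:super} give $s(\alpha,v)\ge-\log K$ for $v>K^{d-1}$.

\begin{lem}\label{lem:fill}
Let $W$ be a nonempty bounded open set, and take a sequence of type $(\alpha,v)$ for $W$. Suppose that $\theta\in[0,1]$, that
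\[
\alpha=\theta\alpha_1+(1-\theta)\alpha_2,\qquad v>\theta v_1+(1-\theta)v_2,
\]
and that $s_i=s(\alpha_i,v_i)$ is finite for $i=1,2$. Then for every $\epsi>0$ and all large $n$ there are cubes $Q_i\subset LW$ with disjoint interiors, and pairs $(n_i,m_i)$ with sum $(n,m)$, such that
\[
\sum\log Z(n_i,m_i,Q_i)\ge\bigl(\theta s_1+(1-\theta)s_2-\epsi\bigr)n .
\]
\end{lem}
\begin{proof}
Let $\eta>0$ be small and $\delta=\frac12\eta\min(\alpha,1-\alpha)$. For $i=1,2$, choose $(N_i,M_i,R_i)$ admissible in the supremum defining $s(\alpha_i,v_i)$ for this $\delta$, with $\log Z(N_i,M_i,R_i)\ge(s_i-\delta)N_i$. Take $\lfloor(1-\eta)\theta n/N_1\rfloor$ copies of the first triple and $\lfloor(1-\eta)(1-\theta)n/N_2\rfloor$ copies of the second.

This leaves $n'=\eta n+O(1)$ labels and $m'$ wheels, where $|m'-(1-\alpha)\eta n|\le\delta n+o(n)$. For large $n$ we get $m'\le n'\le Km'$, where $K=\lceil3/(1-\alpha)\rceil$. Write $n'$ as a sum of $m'$ integers $k\in[1,K]$, and add a cube of side $k$ with the pair $(k,1)$ for each.

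The sides of all these cubes are bounded independently of $n$. Their total volume is at most $(\theta v_1+(1-\theta)v_2+\delta+\eta K^d+o(1))n$. So for small $\eta$ they can be placed in $LW$ by Lemma~\ref{lem:pack}. The sum of the logarithms is at least
\[
\bigl((1-\eta)(\theta s_1+(1-\theta)s_2-\delta)-\eta\log K-o(1)\bigr)n,
\]
which suffices when $\eta$ is small.
\end{proof}

Apply this with $W$ the interior of a cube, and use Lemma~\ref{lem:super}, \eqref{eq:upper} and right-continuity. We find that $s$ is concave. Consequently $s(\alpha,\cdot)$ is continuous on $(\vs(\alpha),\infty)$. Also, $\vs$ is a finite convex function on $(0,1)$, and so it is continuous.

\begin{prop}\label{prop:limit}
Take a sequence of type $(\alpha,v)$ for a container $\Omega$. If $v>\vs(\alpha)$, then $\frac1n\log Z(n,m,L\Omega)\to s(\alpha,v)$. If $v<\vs(\alpha)$, then $Z(n,m,L\Omega)=0$ for large $n$.
\end{prop}
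\begin{proof}
Choose a cube $Q$ containing $\Omega$ in its interior, and let $W=\inter Q\setminus\Omega$.

Suppose that $v>\vs(\alpha)$. Apply Lemma~\ref{lem:fill} to $\inter\Omega$ with $\theta=1$, and let $v_1$ increase to $v$. This gives $\liminf\frac1n\log Z(n,m,L\Omega)\ge s(\alpha,v)$.

For the reverse inequality, put $\beta=\vol W/\vol\Omega$ and choose $(n',m',L)$ of type $(\alpha,v)$ for $W$. Then $n'/n\to\beta$, and $(n+n',m+m',L)$ has type $(\alpha,v)$ for $Q$. Fill $LW$ using Lemma~\ref{lem:fill}, and apply Lemma~\ref{lem:super} with $U_0=L\Omega$. By \eqref{eq:upper},
\[
(1+\beta)s(\alpha,v)\ge\limsup\tfrac1n\log Z(n,m,L\Omega)+\beta s(\alpha,v),
\]
which is the required bound.

Now suppose that $v<\vs(\alpha)$ and that $Z(n,m,L\Omega)>0$ infinitely often. Fill $LW$ in the same way, but with type $(\alpha,v')$ for some $v'>\vs(\alpha)$. This gives a sequence with $Z>0$ for $Q$, of type $(\alpha,v'')$, where
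\[
\frac{\vol Q}{v''}=\frac{\vol\Omega}{v}+\frac{\vol W}{v'}.
\]
If $v'$ is close to $\vs(\alpha)$, then $v''<\vs(\alpha)$. On the other hand, any triple $(N,M,R)$ with $R$ a cube and $Z>0$ satisfies $\vol R/N\ge\vs(1-M/N)$, by the definition of $s$. Continuity of $\vs$ gives $v''\ge\vs(\alpha)$, a contradiction.
\end{proof}

For $v>\vs(\alpha)$, and with $q$ and $\lambda$ evaluated at $q(\alpha)$, define
\[
I(\alpha,v)=(1-\alpha)\log\lambda-\log q-s(\alpha,v).
\]
By \eqref{eq:stirling} and Proposition~\ref{prop:limit}, for every container,
\begin{equation}\label{eq:rate}
-\tfrac1n\log r(n,m,L\Omega)\to I(\alpha,v).
\end{equation}
So $I(\alpha,\cdot)$ is nonnegative, and it is convex and nonincreasing. Let $\vg(\alpha)$ be the infimum of its zeros.

\begin{lem}\label{lem:vg}
With $p_k$ evaluated at $q(\alpha)$, we have
\[
\vg(\alpha)\le(1-\alpha)\Bigl(p_1\vc+\sum_{k\ge2}p_kk^d\Bigr)<\infty.
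\]
\end{lem}
\begin{proof}
Let $v$ exceed this bound, and take a sequence of type $(\alpha,v)$ for a cube. Fix a cube $R$ that holds $N$ balls, with $\vol R/N$ close to $\vc$. Given a uniform monomial, put its wheels of size $1$ into copies of $R$, in groups of at most $N$. Put every other wheel into its own cube, of side equal to its size.

By \S\ref{S:random}, with probability $1-o(1)$ these cubes have sides $O(\log n)$ and total volume at most $(v-\epsi)n$, for some fixed $\epsi>0$. Then the monomial fits, by Lemma~\ref{lem:pack} and Proposition~\ref{prop:fit}. So $r\to1$. As this holds for every $v$ above the bound, all such $v$ exceed $\vs(\alpha)$ and have $I(\alpha,v)=0$.
\end{proof}

\section{Concentration of birth times}\label{sec:conc}

So far we know only that $r=e^{-o(n)}$ above $\vg(\alpha)$. To improve this, let $f_U(F)$ be the least number of wheels whose deletion from $F$ leaves a monomial that fits in $U$.

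\begin{lem}\label{lem:conc}
If $\PP(f_U=0)\ge e^{-u}$, then $\PP\bigl(f_U\ge\sqrt{mu/2}+t\bigr)\le e^{-2t^2/m}$ for all $t\ge0$.
\end{lem}
\begin{proof}
Regard $f_U$ as a function of the $m$ independent lists. Suppose that one list is changed. Delete it, together with the wheels that were deleted before the change. What remains is, up to order-preserving relabeling, a subset of a monomial that fits. It fits by Proposition~\ref{prop:fit}(b). So $f_U$ changes by at most $1$.

McDiarmid's inequality \cite{McDiarmid} says that such a function deviates from its mean by at least $t$ in a given direction with probability at most $e^{-2t^2/m}$. The lower tail gives $\EE f_U\le\sqrt{mu/2}$, and the upper tail then gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
The properties of $I$ and statements (ii) and (iii) were proved in Section~\ref{sec:limit}. Suppose that $v>\vg(\alpha)$.

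We first bound $1-r$ from above. Choose a finite union $\Omega_1\subset\inter\Omega$ of pairwise disjoint cubes with $v\vol\Omega_1/\vol\Omega>\vg(\alpha)$. This is a container. By \eqref{eq:prob} and \eqref{eq:rate}, the function $f=f_{L\Omega_1}$ satisfies
\[
\PP(f=0)\ge\PP(S=n)\,r(n,m,L\Omega_1)=e^{-o(n)}.
\]
Let $W=\inter\Omega\setminus\Omega_1$. By Lemma~\ref{lem:pack}, there are $c,\epsi>0$ such that for large $n$, any cubes with sides at most $\ell=cn^{1/d}$ and total volume at most $\epsi n$ can be placed in $LW$.

Choose $\gamma>0$ with $q(\alpha)e^\gamma<1$. Then choose $K$ so that $\sum_{k>K}p_kk^de^{\gamma k}\le\epsi/4$ for all large $n$. We consider three bad events.
\begin{enumerate}
\item Some $k_i$ exceeds $\ell$. This has probability $O(me^{-\gamma\ell})$.
\item The sum of the variables $Y_i=k_i^d\,\mathbf 1_{K<k_i\le\ell}$ exceeds $\epsi n/2$. Put $\tau=\gamma\ell^{1-d}$, so that $\tau Y_i\le\gamma k_i$. Since $e^y\le1+ye^y$, we have $\EE e^{\tau Y_i}\le1+\tau\epsi/4$. By Markov's inequality, the event has probability at most $e^{-\tau\epsi n/4}$.
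\item We have $f>\epsi n/(2K^d)$. By Lemma~\ref{lem:conc}, this has probability at most $e^{-c'n}$ for some $c'>0$.
\end{enumerate}
Both $\ell$ and $\tau n$ are constant multiples of $n^{1/d}$. So by \eqref{eq:cond}, a uniform monomial avoids all three events except with probability at most $\exp(-c''n^{1/d})$, for some $c''>0$.

If it avoids them, delete $f$ wheels so that the rest fits in $L\Omega_1$. Give each deleted wheel a cube of side equal to its size. These cubes have sides at most $\ell$ and total volume at most $K^df+\sum Y_i\le\epsi n$, so they can be placed in $LW$. By Proposition~\ref{prop:fit}, the whole monomial fits in $L\Omega$.

For the lower bound on $1-r$, let $k=\lceil L\diam\Omega\rceil+1$, which is $O(n^{1/d})$. No line in $L\Omega$ contains $k$ centers. By Lemma~\ref{lem:leaves}, a monomial with a wheel of size $k$ does not fit. Hence
\[
1-r\ge p_k\,\PP(k_2+\cdots+k_m=n-k)\ge\exp(-O(n^{1/d})),
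\]
where the local limit theorem applies because $k=O(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $f=f_{[0,L]^d}$. The hypothesis gives $\PP(f=0)\ge n^{-2}$ for large $n$. By Lemma~\ref{lem:conc}, we have $f\le2\sqrt{n\log n}$ outside an event of probability $n^{-2}$. Outside another such event, all wheels have size at most $\ell=C\log n$. By \eqref{eq:cond}, both bounds hold for a uniform monomial with probability at least $1-1/n$.

Since $[0,L]^d$ holds $n$ balls, $L^d\ge\vc n$. The slab $[L,L+(\log n)^3]\times[0,L]^{d-1}$ therefore contains
\[
\lfloor(\log n)^3/\ell\rfloor\,\lfloor L/\ell\rfloor^{d-1}\ge c\sqrt n\log n
\]
cubes of side $\ell$ with disjoint interiors, for some $c>0$. For large $n$ there is one for each deleted wheel, and Proposition~\ref{prop:fit} completes the proof.
\end{proof}

\section{Locating the critical volumes}\label{sec:location}

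To bound the critical volumes from below, we bend the vertical lines of Lemma~\ref{lem:leaves} so that long wheels must crowd onto a sparse grid. Write $y_+=\max(y,0)$.

\begin{lem}\label{lem:grid}
If a monomial with wheels of sizes $k_1,\ldots,k_m$ fits in $[0,L]^d$, then for every $\sigma\ge2$,
\[
\sum_i(k_i-d^2\sigma)_+\le C_d\,L\,(L/\sigma+2)^{d-1}.
\]
\end{lem}
\begin{proof}
Let $\phi_t$ be the flow on $\R$ of the Lipschitz vector field $\min(1,\dist(u,\sigma\Z))$. A trajectory is monotone and stays between consecutive points of $\sigma\Z$. It is at distance greater than $1$ from $\sigma\Z$ only during one time interval, of length at most $\sigma$. Define
\[
\Phi(u_1,\ldots,u_{d-1},y)=(\phi_{-y}(u_1),\ldots,\phi_{-y}(u_{d-1}),y).
\]
Replacing $\phi_{-y}$ by $\phi_{-ty}$ gives an isotopy to the identity. By Lemma~\ref{lem:leaves}, there is a configuration in which the centers of each wheel lie on a curve $y\mapsto(\phi_y(c_1),\ldots,\phi_y(c_{d-1}),y)$.

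Let $T$ be the set of points whose first $d-1$ coordinates are all within $1$ of $\sigma\Z$. Each curve lies in $T$ except for at most $d-1$ intervals of $y$, each of length at most $\sigma$. It has speed at most $\sqrt d$, so it carries at most $(d-1)(\sqrt d\,\sigma+1)\le d^2\sigma$ centers outside $T$. Thus at least $\sum(k_i-d^2\sigma)_+$ centers lie in $T$. Their balls are disjoint and lie in a region of volume at most $L\,(3(L/\sigma+2))^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:location}(a) and (b)]
As $\alpha\to0$, we have $q(\alpha)\sim2\alpha$ and $\sum_{k\ge2}p_kk^d=O(\alpha)$. So (a) follows from \eqref{eq:vs} and Lemma~\ref{lem:vg}.

For (b), let $\alpha$ be close to $1$, and put $\xi=1/(1-q(\alpha))$. Then $\kappa=q\xi/\lambda=(\xi-1)/\log\xi$, so $\xi\sim\kappa\log\kappa$. The upper bound on $\vs$ is \eqref{eq:vs}. Since $\vc\le1$, Lemma~\ref{lem:vg} gives
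\[
\vg(\alpha)\le\frac1{\kappa\lambda}\sum_kk^{d-1}q^k\le\frac{(d-1)!\,q\,\xi^d}{\kappa\lambda}=(d-1)!\,\xi^{d-1}.
\]

For the lower bounds, take a sequence of type $(\alpha,v)$ for the unit cube. For fixed $\sigma$, the right side in Lemma~\ref{lem:grid} is $(C_dv\sigma^{1-d}+o(1))n$.

If $v>\vs(\alpha)$, then some monomial fits. Take $d^2\sigma=\kappa/2$. The left side is at least $n-m\kappa/2=(\frac12-o(1))n$, so $v\ge\sigma^{d-1}/(2C_d)$.

If $v>\vg(\alpha)$, then almost every monomial fits. Take $d^2\sigma=\xi$. For $\xi\ge2$ we have $q^\xi\ge\frac14$, so
\[
\sum_kp_k(k-\xi)_+\ge\frac1{2\lambda}\sum_{k\ge2\xi}q^k\ge\frac{q^{2\xi+1}\xi}{2\lambda}\ge\frac\kappa{32}.
\]
By the law of large numbers in \S\ref{S:random}, the left side is at least $(\frac1{32}-o(1))n$ for almost every monomial. So $v\ge\sigma^{d-1}/(32C_d)$.
\end{proof}

\section{Persistent homology near close packing}\label{sec:solid}

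In this section $d=2$. We round the coordinates of the disks to a fine grid, in the spirit of the snap map of \cite{ABKMS}. The image lies in a cubical complex whose dimension is the number of coordinates that we cannot decide how to round. We choose the grid so that this number is small for any nearly hexagonal packing.

Write $B(x,R)$ for a closed disk. We use the following theorem of L.~Fejes T\'oth \cite[Ch.~III]{FT}: in a packing of disks of diameter $1$, every Voronoi cell has area at least $\sqrt3/2$, with equality only for the regular hexagon circumscribed about the disk. Define the \strong{excess} of a center $x$ with Voronoi cell $V(x)$ to be
\[
\operatorname{area}(V(x)\cap B(x,2))-\sqrt3/2.
\]
If $V(x)\not\subset B(x,2)$, then the intersection contains a triangle of base $1$ and height $2$. So the excess is always nonnegative, and it vanishes only for the regular hexagon.

Given $R\ge1$, choose a set $X=\{t_1,\ldots,t_N\}+P\Z\subset\R$ whose gaps are at most $\epsi/3$, where $P>2R$ and $t_1,\ldots,t_N,P$ are linearly independent over $\mathbb Q$. The points of $X$ in any interval of length $2R$ are then linearly independent over $\mathbb Q$.

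\begin{lem}\label{lem:hex}
There is $\eta>0$ with the following property. Suppose that $x$ is a center of a packing and that every center in $B(x,R+2)$ has excess at most $\eta$. Then at most $12R+6$ of the coordinates of the centers in $B(x,R)$ are within $\eta$ of $X$.
\end{lem}
\begin{proof}
Otherwise take counterexamples with $\eta\to0$. Translate them by $P\Z^2$ so that $x$ stays bounded, and pass to a locally convergent subsequence. The excess is continuous under local convergence. In the limit packing, every center at distance less than $R+2$ from $x$ has a regular hexagonal cell, and more than $12R+6$ coordinates of centers in $B(x,R)$ belong to $X$.

Let $\Lambda$ be the hexagonal lattice through $x$ determined by $V(x)$. A center with a regular hexagonal cell has six neighbors at distance $1$, and adjacent hexagonal cells have the same orientation. Every point of $\Lambda\cap B(x,R+1)$ is joined to $x$ by a lattice path within that disk, so all of these points are centers. Every point of the plane is at distance less than $1$ from $\Lambda$, so there are no other centers in $B(x,R)$.

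The first coordinates of the points of $\Lambda$ span a rational vector space of dimension at most $3$. So on $B(x,R)$ they take at most three values in $X$, and each value is taken by at most $2R+1$ centers. The same holds for second coordinates. This gives at most $12R+6$ coordinates in $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solid}]
Choose $R$ with $2(12R+6)/R^2<\alpha/2$, and then $X$ and $\eta$ as above. We may decrease $\eta$ so that it is less than half of every gap of $X$. Choose $v\in(\sqrt3/2,1)$ with
\[
2(2R+5)^2(v-\sqrt3/2)/\eta<\alpha/4.
\]
We may assume that $\config(n,L\Omega)$ is nonempty, so that $L\to\infty$. Any fixed neighborhood of $L\Omega$ then has area at most $(v+o(1))n$.

Take a configuration. Its total excess is at most $(v-\sqrt3/2+o(1))n$. Call a center \emph{bad} if some center within distance $R+2$ has excess greater than $\eta$, and \emph{good} otherwise. A disk of radius $R+2$ contains at most $(2R+5)^2$ centers. So the bad centers have fewer than $\alpha n/2$ coordinates in all, for large $n$.

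A maximal set of good centers at mutual distances greater than $R$ has at most $2n/R^2$ elements, by comparing areas. The disks of radius $R$ about them cover the good centers. By Lemma~\ref{lem:hex}, fewer than $\alpha n/2$ coordinates of good centers are within $\eta$ of $X$. Altogether, fewer than $\alpha n$ coordinates are within $\eta$ of $X$.

Give $\R$ the cell structure whose vertices are the midpoints of the gaps of $X$, and give $\R^{2n}$ the product structure. Let $\psi\colon\R\to\R$ send each point at distance at least $\eta$ from $X$ to the midpoint of its gap, and extend it linearly over the remaining intervals. Applying $\psi$ to every coordinate sends each configuration into a cell of dimension less than $\alpha n$. Let $Y$ be the finite complex formed by the smallest closed cells containing these images.

Every point of the cell associated to a configuration differs from that configuration by at most $\epsi/3$ in each coordinate, so by less than $\epsi/2$ in each center. Disks of diameter $1-\epsi$ about the displaced centers lie inside the original disks. Hence both $Y$ and the straight-line homotopy from the inclusion to $\psi$ lie in the configuration space of the smaller disks. Up to homotopy, the inclusion factors through $Y$, and $H_j(Y)=0$ for $j\ge\alpha n$.
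\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:location}(c)]
Apply Theorem~\ref{thm:solid} with $\alpha/2$ in place of $\alpha$ and with $\epsi=1/2$, obtaining $v>\vc$. The map to $\Conf(n)$ factors through the space of smaller disks. So $r=0$ eventually for every sequence of type $(\alpha,v')$ with $v'<v$. By Proposition~\ref{prop:limit}, $\vs(\alpha)\ge v$.
\end{proof}

\section{Open questions and further directions}\label{sec:open}

\begin{enumerate}
\item Is $\vs(\alpha)<\vg(\alpha)$ for every $\alpha$? Typical monomials contain wheels of every size. A positive answer should follow if one could show that a large wheel, added to a sea of small ones, costs a volume superlinear in its size.
\item Do the critical volumes depend on the coefficient field? Can either be computed in the plane for some $\alpha>0$?
\item Is there a thermodynamic limit for the rank of the map from $H_j(\config(n,L\Omega))$ to $H_j(\config(n,(1+\epsi)L\Omega))$, for convex $\Omega$, or for the Betti numbers themselves? Our argument uses cocycles defined on all of $\Conf(n)$, so it does not see finite bars.
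\item Does Theorem~\ref{thm:phases} hold, with the same constants, for an arbitrary Riemannian metric on a ball? The upper bound in Proposition~\ref{prop:limit} requires a Euclidean complement to fill in.
\end{enumerate}

\begin{thebibliography}{ABKMS}
\bibitem[Alp]{Alpert} H.~Alpert, \emph{Restricting cohomology classes to disk and segment configuration spaces}, Topology Appl. 230 (2017); arXiv:1608.06612.
\bibitem[ABKMS]{ABKMS} H.~Alpert, U.~Bauer, M.~Kahle, R.~MacPherson and K.~Spendlove, \emph{Homology of configuration spaces of hard squares in a rectangle}, Algebr. Geom. Topol. 23 (2023).
\bibitem[AKM1]{AKM} H.~Alpert, M.~Kahle and R.~MacPherson, \emph{Configuration spaces of disks in an infinite strip}, J. Appl. Comput. Topol. 5 (2021).
\bibitem[AKM2]{AKM2} H.~Alpert, M.~Kahle and R.~MacPherson, \emph{Asymptotic Betti numbers for hard squares in the homological liquid regime}, Int. Math. Res. Not. (2024).
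\bibitem[AM]{AM} H.~Alpert and F.~Manin, \emph{Configuration spaces of disks in a strip, twisted algebras, persistence, and other stories}, Geom. Topol. 28 (2024); arXiv:2107.04574.
\bibitem[Arn]{Arnold} V.~I.~Arnol'd, \emph{The cohomology ring of the colored braid group}, Mat. Zametki 5 (1969).
\bibitem[BBK]{BBK} Y.~Baryshnikov, P.~Bubenik and M.~Kahle, \emph{Min-type Morse theory for configuration spaces of hard spheres}, Int. Math. Res. Not. (2014).
\bibitem[BC]{BC} S.~Boucksom and H.~Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. 147 (2011).
\bibitem[CLM]{CLM} F.~Cohen, T.~Lada and J.~P.~May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.
\bibitem[Dia]{Diaconis} P.~Diaconis, \emph{The Markov chain Monte Carlo revolution}, Bull. Amer. Math. Soc. 46 (2009).
\bibitem[DK]{DK} V.~Dotsenko and A.~Khoroshkin, \emph{Gr\"obner bases for operads}, Duke Math. J. 153 (2010).
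\bibitem[FT]{FT} L.~Fejes T\'oth, \emph{Lagerungen in der Ebene, auf der Kugel und im Raum}, Springer, 1953.
\bibitem[GKW]{GKW} J.~Gonz\'alez, M.~Kahle and N.~Wawrykow, \emph{The 15 Puzzle and homological stability in the space direction}, arXiv:2602.21300.
\bibitem[Gro]{Gromov} M.~Gromov, \emph{Morse spectra, homology measures, spaces of cycles and parametric packing problems}, arXiv:1710.03616.
\bibitem[Kol]{Kolchin} V.~F.~Kolchin, \emph{Random mappings}, Optimization Software, 1986.
\bibitem[LMN]{LMN} Y.~Liokumovich, F.~C.~Marques and A.~Neves, \emph{Weyl law for the volume spectrum}, Ann. of Math. 187 (2018).
\bibitem[McD]{McDiarmid} C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics, Cambridge Univ. Press, 1989.
\bibitem[Oko]{Okounkov} A.~Okounkov, \emph{Brunn--Minkowski inequality for multiplicities}, Invent. Math. 125 (1996).
\bibitem[Pet]{Petrov} V.~V.~Petrov, \emph{Sums of independent random variables}, Springer, 1975.
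\bibitem[Rue]{Ruelle} D.~Ruelle, \emph{Statistical mechanics: rigorous results}, Benjamin, 1969.
\bibitem[Sin]{Sinha} D.~Sinha, \emph{The homology of the little disks operad}, arXiv:math/0610236.
\end{thebibliography}

\end{document}
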